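\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\lt{\langle}
\def\gt{\rangle}

\title{On the Gerritzen-Grauert theorem\\ for dagger affinoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of Bambozzi's Gerritzen-Grauert theorem for dagger affinoid spaces. One argument covers archimedean and non-archimedean base fields, and strict and non-strict spaces. It consists in approximating the equations of a fibre and summing a geometric series. The classical Gerritzen-Grauert theorem is not used, and is in fact recovered by the same method. We also show that the usual corollary, that affinoid subdomains are finite unions of rational ones, has to be modified over $\C$.

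\section*{Notation}

\begin{itemize}
\item The base field $k$ is complete and non-trivially valued, and may be archimedean.
\item Algebras are commutative and unital, and may be zero. Norms on algebras are submultiplicative, with $\|1\| \le 1$. They need not be ultrametric.
\item A polyradius is a tuple of positive real numbers, and $\rho > r$ means that $\rho_i > r_i$ for all $i$.
\item For a Banach $k$-algebra $R$ and variables $T = (T_1, \dots, T_n)$, we write $R\{\rho^{-1}T\}$ for the Banach algebra of the series $h = \sum h_\nu T^\nu$ over $R$ with $\|h\| = \sum \|h_\nu\| \rho^\nu < \infty$. This is an ordinary sum of real numbers for every $k$.
\end{itemize}

\section{Introduction}

The purpose of this note is to prove by elementary means that a locally closed immersion of dagger affinoid spaces becomes a Runge immersion over a finite covering of its target by rational subdomains (theorem \ref{thm:gg}). This is the main result of Bambozzi's thesis \cite{BAM}.

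For affinoid varieties the theorem is due to Gerritzen and Grauert \cite{GG}, cf. \cite[7.3.5/1]{BGR}. The simplest proof of that case known to us is Temkin's \cite{TEM}, see also \cite[\S 3.2.3]{TEM2}. He works on the Berkovich spectrum, uses Gruson's theorem on completed tensor products to show that the non-empty fibres of a monomorphism are isomorphisms, and concludes by a local argument and compactness. The non-archimedean dagger versions, in \cite[proposition 2.5]{GK} and in \cite{BAM}, are deduced from the classical theorem. Over $\R$ and $\C$ there is a separate proof in \cite{BAM}, which regards points as Weierstrass subdomains and thickens them by means of Stein spaces. A remark following these two proofs asks for a uniform one.

We answer that question. Write $X \to Y$ as the zero locus of an ideal $I$ in a polydisk over $Y$, with coordinates $T_i$. The fibre over $y \in Y$ satisfies equations $T_i = c_i$ with $c_i \in \cH(y)$. By approximation, near $y$ the ideal $I$ contains equations $T_i = b_i + e_i(T)$, where $b_i$ is a function on the base and $e_i$ is small. A geometric series removes the $e_i$ and gives equations $T_i = t_i$, with $t_i$ a function on the base. These equations define a Weierstrass subdomain, and the theorem follows.

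Besides the definitions, two classical facts are used: ideals are closed, and spectra are compact and non-empty. The argument calls for no Noether normalization, reduction theory, Gruson's theorem or passage to the strict case. The plan of looking first at the fibres over all Berkovich points and then approximating is Temkin's. The geometric series is the device of Grauert and Remmert's proof of Weierstrass division \cite{GR}. Poineau carried it from a fibre to a neighborhood in his division theorem over Banach rings \cite[th\'eor\`eme 2.2.3]{POI}. Our contribution is the observation that one such division, by $n$ almost linear series, is all that the theorem requires.

Section \ref{sec:spaces} recalls the definitions, and section \ref{sec:gg} contains the whole proof. Section \ref{sec:add} is not needed for the theorem. It treats monomorphisms, ordinary affinoid spaces and subdomains, and ends with a counter-example over $\C$.

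\section{Dagger affinoid spaces} \label{sec:spaces}

In this section we describe the objects of \cite{BAM} in terms of Banach algebras, and we state the two facts taken from the literature.

\begin{defn}
Put $W_k(s) = \bigcup_{\sigma > s} k\{\sigma^{-1}S\}$. A \emph{$k$-dagger affinoid algebra} is a quotient $B = W_k(s)/J$. The images $B_\sigma \subset B$ of the algebras $k\{\sigma^{-1}S\}$, with their quotient norms, are called the \emph{models} of $B$. A subset of $B$ is \emph{bounded} if it is a bounded subset of a model, and morphisms are bounded homomorphisms. The \emph{spectrum} $\cM(B)$ is the space of bounded multiplicative seminorms on $B$ extending the absolute value of $k$, with the topology of pointwise convergence.
\end{defn}

For non-archimedean $k$ it is customary to use $\max_\nu |h_\nu| \sigma^\nu$ in place of the sum. This gives the same algebras and the same bounded subsets, because the sum at $\sigma$ is at most a constant times the maximum at any $\sigma' > \sigma$.

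\medskip
\noindent (F1) \emph{Every ideal $J \subset W_k(s)$ is closed, that is, it meets each $k\{\sigma^{-1}S\}$ in a closed subset.} Hence the same holds in every dagger affinoid algebra, and models are Banach algebras.

For non-archimedean $k$ this holds because all ideals of affinoid algebras are closed \cite[proposition 2.1.3]{BER}. For $k = \C$ it follows from two theorems of Cartan \cite[chapters VI, VII]{HOR}. Ideals of $\cO_{\C^m,z}$ are closed under uniform convergence near $z$, so a limit $h$ of elements of $J$ lies in $J\cO_{\C^m,z}$ at every point $z$ of the closed polydisk. By compactness, on a slightly larger open polydisk $h$ is a section of the ideal sheaf generated by finitely many elements of $J$. Theorem B then gives $h \in J$. For $k = \R$ one complexifies and takes real parts.

\medskip
\noindent (F2) \emph{The space $\cM(B)$ is compact Hausdorff, and it is non-empty if $B \ne 0$.}

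This is true for Banach rings \cite[theorem 1.2.1]{BER}, and $\cM(B) = \varprojlim \cM(B_\sigma)$.

\medskip
The algebra $B\lt r^{-1}T\gt^\dagger = \bigcup_{\sigma > s,\, \rho > r} B_\sigma\{\rho^{-1}T\}$ is a quotient of $W_k(s,r)$, with models $B_\sigma\{\rho^{-1}T\}$. For $y \in \cM(B)$ we write $\cH(y)$ for the completed residue field. Evaluating coefficients at $y$ gives a homomorphism $h \mapsto h(y)$ from $B\lt r^{-1}T\gt^\dagger$ to $\cH(y)\lt r^{-1}T\gt^\dagger$, which is contractive from $B_\sigma\{\rho^{-1}T\}$ to $\cH(y)\{\rho^{-1}T\}$.

\begin{defn} \label{defn:subdomain}
A closed subset $V \subset Y = \cM(B)$ is a \emph{dagger affinoid subdomain} if there is a morphism $B \to B_V$ of $k$-dagger affinoid algebras which sends $\cM(B_V)$ into $V$ and has the following property. If $C$ is a dagger affinoid algebra over a complete extension of $k$, every bounded homomorphism $B \to C$ sending $\cM(C)$ into $V$ extends uniquely to a bounded homomorphism $B_V \to C$.
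\end{defn}

The basic examples are the \emph{rational} subdomains
\[ V = \{ y \in Y : |p_j(y)| \le \delta_j |g(y)| \text{ for all } j \}, \qquad B_V = B\lt \delta^{-1}Z\gt^\dagger/(gZ_j - p_j)_j, \]
where $g, p_0, \dots, p_N \in B$ have no common zero. Those with $g = 1$ are the \emph{Weierstrass} subdomains. The local ring $\cO_{Y,y}$ is the colimit of the $B_V$ over all dagger affinoid subdomains $V$ containing $y$.

\begin{lemma} \label{lemma:presentation}
Let $\phi: X = \cM(A) \to Y = \cM(B)$ be a morphism, where $A$ is a quotient of $W_k(r)$. Then $A = B\lt r^{-1}T\gt^\dagger/I$ for an ideal $I$. For every rational subdomain $V \subset Y$, the algebra of $\phi^{-1}(V)$ is $B_V\lt r^{-1}T\gt^\dagger/(I)$.
\end{lemma}
\begin{proof}
Let $a_i \in A$ be the images of the variables. Each $B_\sigma$ maps boundedly to $A_\rho$ for all $\rho$ close to $r$, and $\|a_i\| \le \rho_i$ in $A_\rho$. So $T_i \mapsto a_i$ defines a morphism $B\lt r^{-1}T\gt^\dagger \to A$. It is a quotient map, since it extends the quotient map $W_k(r) \to A$.

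Adjoining variables commutes with passing to the quotient by an ideal $J$. Indeed, a series with coefficients in $J$ is the limit of its truncations, so by (F1) it lies in the ideal generated by $J$. Hence both algebras in the second claim equal $B\lt r^{-1}T, \delta^{-1}Z\gt^\dagger/(I, gZ_j - p_j)$.
\end{proof}

\section{The Gerritzen-Grauert theorem} \label{sec:gg}

From now on we fix $\phi: X \to Y$ and $A = B\lt r^{-1}T\gt^\dagger/I$ as in lemma \ref{lemma:presentation}, with $T = (T_1, \dots, T_n)$. For $y \in Y$, let $I(y)$ be the ideal of $\cH(y)\lt r^{-1}T\gt^\dagger$ generated by the $f(y)$ with $f \in I$.

\begin{defn}
The morphism $\phi$ is
\begin{enumerate}
\item a \emph{closed immersion} if $B \to A$ is surjective;
\item a \emph{locally closed immersion} if it is injective and all the maps $\cO_{Y,\phi(x)} \to \cO_{X,x}$ are surjective;\footnote{Injectivity is omitted from the displayed definition in \cite{BAM}, but the proof there takes it as part of the definition, as is standard. The diagonal $k \to k \times k$ shows that the theorem needs it.}
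\item a \emph{Runge immersion} if it is a closed immersion into a Weierstrass subdomain of $Y$.
\end{enumerate}
\end{defn}

The first lemma describes the fibres. It is the only place where the hypothesis on $\phi$ is used.

\begin{lemma} \label{lemma:fibre}
Let $\phi$ be a locally closed immersion and $y \in Y$. There are $c_1, \dots, c_n \in \cH(y)$ with $|c_i| \le r_i$ and $T_i - c_i \in I(y)$.
\end{lemma}
\begin{proof}
Put $K = \cH(y)$ and $C = K\lt r^{-1}T\gt^\dagger/I(y)$. This is a $K$-dagger affinoid algebra, with a bounded homomorphism $A \to C$. If $C = 0$ we take $c_i = 0$. Otherwise $\cM(C)$ is non-empty. All its points lie over $y$, so its image in $X$ is a single point $x$.

Fix $i$. As $\cO_{Y,y} \to \cO_{X,x}$ is surjective, there are subdomains $U \ni x$ and $U' \supset \phi(U)$ and an element $b \in B_{U'}$ whose image in $A_U$ is the class of $T_i$. By definition \ref{defn:subdomain}, the map $A \to C$ extends to $A_U$ and the map $B \to K$ extends to $B_{U'}$. The two composites
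\[ B_{U'} \to A_U \to C, \qquad B_{U'} \to K \to C \]
agree on $B$, so they are equal. Hence $T_i = c_i$ in $C$, where $c_i$ is the image of $b$ in $K$. Evaluating at a point of $\cM(C)$ gives $|c_i| \le r_i$.
\end{proof}

The subdomain $U'$ above need not be rational, nor a neighborhood of $y$. The second lemma provides rational neighborhoods, on which norms are almost as small as they are at $y$.

\begin{lemma} \label{lemma:norm}
Let $y \in Y$, let $g \in B_\sigma$ with $g(y) \ne 0$, let $H \subset B_\sigma\{\rho^{-1}T\}$ be finite and let $\epsilon > 0$. There are a rational neighborhood $V$ of $y$ and a model $R$ of $B_V$ such that $g$ is invertible in $R$ and, for all $h \in H$,
\[ h/g \in R\{\rho^{-1}T\}, \qquad \|h/g\| < \|h(y)/g(y)\| + \epsilon. \]
\end{lemma}
\begin{proof}
Fix $\gamma_0 > 1/|g(y)|$. Write each $h \in H$ as $h' + h''$, where the polynomial $h'$ is a truncation of $h$ and $\gamma_0\|h''\| < \epsilon/2$. Let $p_0 = 1$ and let $p_1, \dots, p_N$ be the coefficients of all the $h'$. Choose $\gamma_1, \dots, \gamma_N$ and $\delta_0, \dots, \delta_N$ with
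\[ |p_j(y)/g(y)| < \delta_j < \gamma_j, \qquad 0 \le j \le N. \]
The inequalities $|p_j| \le \delta_j |g|$ define a rational neighborhood $V$ of $y$. Let $R$ be the image of $B_\sigma\{\gamma^{-1}Z\}$ in $B_V$. The map $B_\sigma \to R$ is contractive, and in $R$ we have $gZ_0 = 1$ and $\|p_j/g\| = \|Z_j\| \le \gamma_j$. Therefore $\|h''/g\| \le \gamma_0 \|h''\| < \epsilon/2$. If $\gamma_1, \dots, \gamma_N$ are chosen close enough to the $|p_j(y)/g(y)|$, then also $\|h'/g\| < \|h(y)/g(y)\| + \epsilon/2$.
\end{proof}

The third lemma is division by almost linear series.

\begin{lemma} \label{lemma:division}
Let $R$ be a Banach $k$-algebra and $D = R\{\rho^{-1}T\}$. Suppose that $b_i \in R$ and $e_i \in D$ satisfy
\begin{equation} \label{eqn:small}
\|b_i\| + n\|e_i\| < \rho_i, \qquad 1 \le i \le n.
\end{equation}
Then $D = R + \sum_i (T_i - b_i - e_i)D$.
\end{lemma}
\begin{proof}
By telescoping, $T^\nu = b^\nu + \sum_i (T_i - b_i)\Delta_i T^\nu$, where
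\[ \Delta_i T^\nu = b_1^{\nu_1} \cdots b_{i-1}^{\nu_{i-1}} \Big( \sum_{0 \le l < \nu_i} b_i^l T_i^{\nu_i - 1 - l} \Big) T_{i+1}^{\nu_{i+1}} \cdots T_n^{\nu_n}. \]
We have $\|\Delta_i T^\nu\| \le \rho^\nu \sum_{l \ge 0} \|b_i\|^l \rho_i^{-l-1} = \rho^\nu/(\rho_i - \|b_i\|)$. So $\Delta_i$ extends to an $R$-linear operator on $D$ of norm at most $1/(\rho_i - \|b_i\|)$, and $h = h(b) + \sum_i (T_i - b_i)\Delta_i h$ for all $h \in D$, with $h(b) \in R$. By (\ref{eqn:small}) the operator $\Theta = \sum_i e_i \Delta_i$ has norm less than $1$, so $1 - \Theta$ is bijective. The lemma follows, because
\[ (1 - \Theta)h = h(b) + \sum_i (T_i - b_i - e_i)\Delta_i h. \qedhere \]
\end{proof}

\begin{thm}[Gerritzen-Grauert theorem] \label{thm:gg}
If $\phi: X \to Y$ is a locally closed immersion of $k$-dagger affinoid spaces, then $Y$, and in particular $\phi(X)$, is covered by finitely many rational subdomains $V \subset Y$ for which $\phi^{-1}(V) \to V$ is a Runge immersion.
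\end{thm}
\begin{proof}
As $Y$ is compact, it is enough to find such a $V$ which is a neighborhood of a given point $y$. Put $K = \cH(y)$. By lemma \ref{lemma:fibre} there are relations
\[ T_i - c_i = \sum_{j=1}^m u_{ij} f_j(y), \qquad c_i \in K, \quad |c_i| \le r_i, \quad f_j \in I. \]
Fix $\rho > r$ and $\sigma$ such that $u_{ij} \in K\{\rho^{-1}T\}$ and $f_j \in B_\sigma\{\rho^{-1}T\}$.

Fractions of elements of $B$ are dense in $K$, and polynomials are dense in $K\{\rho^{-1}T\}$. So we can approximate the $c_i$ by $p_i(y)/g(y)$ and the $u_{ij}$ by $w_{ij}(y)/g(y)$, with $p_i \in B$, $w_{ij} \in B[T]$ and a common denominator $g \in B$, $g(y) \ne 0$. Put
\[ q_i = gT_i - p_i - \sum_j w_{ij} f_j. \]
As the approximations improve, $q_i(y)/g(y)$ tends to $0$ in $K\{\rho^{-1}T\}$. Since $|c_i| < \rho_i$, we can therefore arrange that
\[ |p_i(y)/g(y)| + n\|q_i(y)/g(y)\| < \rho_i. \]
Decrease $\sigma$ so that $B_\sigma$ contains $g$, the $p_i$ and the coefficients of the $w_{ij}$. Apply lemma \ref{lemma:norm} to the $p_i$ and the $q_i$, with $\epsilon$ small. We get a rational neighborhood $V$ of $y$ and a model $R$ of $B_V$ over which $b_i = p_i/g$ and $e_i = q_i/g$ satisfy (\ref{eqn:small}).

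The series $T_i - b_i - e_i = g^{-1}\sum_j w_{ij}f_j$ belong to the ideal $(I)$ of $B_V\lt r^{-1}T\gt^\dagger$. By lemma \ref{lemma:division} there are thus $t_i \in R \subset B_V$ with $T_i - t_i \in (I)$. Hence we have a surjection of $B_V$-algebras
\[ B_V\lt r^{-1}T\gt^\dagger/(T_1 - t_1, \dots, T_n - t_n) \longrightarrow B_V\lt r^{-1}T\gt^\dagger/(I). \]
On the left is the algebra of the Weierstrass subdomain of $V$ defined by $|t_i| \le r_i$, and on the right is the algebra of $\phi^{-1}(V)$.
\end{proof}

\begin{rmk}
The radii $\delta_j$ in lemma \ref{lemma:norm} can be taken in $\sqrt{|k^\times|}$, which is dense in $\R_{>0}$, and the Weierstrass subdomain has radii $r_i$. So, when $X$ and $Y$ are strict, all the subdomains in the theorem can be taken strict.
\end{rmk}

\section{Addendum: monomorphisms and subdomains} \label{sec:add}

In \cite{TEM} the theorem is stated for monomorphisms. We check that the proof above gives this form too, with or without overconvergence, and then we turn to subdomains.

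\begin{prop} \label{prop:mono}
The conclusion of theorem \ref{thm:gg} holds for every monomorphism $\phi$ of $k$-dagger affinoid spaces.
\end{prop}
\begin{proof}
We only need the conclusion of lemma \ref{lemma:fibre}. We keep the notation of its proof, and we may assume that $C \ne 0$. The two natural morphisms from $A$ to $B\lt r^{-1}T, r^{-1}T'\gt^\dagger/(f(T), f(T'))_{f \in I}$ agree on $B$, so they are equal. Thus for each $i$ there is a relation
\[ T_i - T_i' = \sum_j \big( u_j(T,T') f_j(T) + v_j(T,T') f_j(T') \big), \qquad f_j \in I. \]
Choose $z \in \cM(C)$, put $\alpha = (T_1(z), \dots, T_n(z))$, and let $L$ be the closure of $K[\alpha]$ in $\cH(z)$. Evaluating the coefficients at $y$ and setting $T' = \alpha$ gives
\[ T_i - \alpha_i = \sum_j \tilde u_j f_j(y), \qquad \tilde u_j \in L\{\rho^{-1}T\}, \]
for some $\rho > r$. Let $\lambda: L \to K$ be a bounded $K$-linear form with $\lambda(1) = 1$. Applying it to the coefficients we get $T_i - \lambda(\alpha_i) \in I(y)$, and evaluating at $z$ gives $|\lambda(\alpha_i)| \le r_i$.

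The existence of $\lambda$ is standard, and we recall the proof. If $K$ is archimedean, $L$ is finite dimensional. Otherwise $K[\alpha]$ is the union of a chain of finite dimensional, hence closed, subspaces $F_0 = K$, $F_{l+1} = F_l \oplus K\xi_l$. We can choose $\xi_l$ with $|\xi_l| \le (1 + 2^{-l})\operatorname{dist}(\xi_l, F_l)$. By the ultrametric inequality the projection $F_{l+1} \to F_l$ has norm at most $1 + 2^{-l}$. Since $\prod (1 + 2^{-l}) < \infty$, the composites of these projections define $\lambda$.
\end{proof}

\begin{prop}[The classical theorem]
Let $k$ be non-archimedean. The conclusion of theorem \ref{thm:gg} holds for every monomorphism of $k$-affinoid spaces in the sense of \cite{BER}.
\end{prop}
\begin{proof}
Write $A = B\lt r^{-1}T\gt/I$. We now use maximum norms, with $\rho = r$ and $\gamma = \delta$, and each algebra is its own model. The proofs of proposition \ref{prop:mono} and lemma \ref{lemma:norm} are unchanged. We approximate as in theorem \ref{thm:gg}, but apply lemma \ref{lemma:norm} to the $q_i$ alone. This gives a rational neighborhood $V$ of $y$ and elements $b_i \in B_V$, $e_i \in B_V\lt r^{-1}T\gt$ with $\|e_i\| < r_i$ and $T_i - b_i - e_i \in (I)$.

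Let $R = B_V\lt r^{-1}b\gt$ be the Weierstrass localization, in which $\|b_i\| \le r_i$. In the algebra $A' = B_V\lt r^{-1}T\gt/(I)$ of $\phi^{-1}(V)$, the element $b_i = T_i - e_i$ already has norm at most $r_i$. Hence $A' = A'\lt r^{-1}b\gt = R\lt r^{-1}T\gt/(I)$. In the proof of lemma \ref{lemma:division} the ultrametric inequality gives $\|\Delta_i\| \le 1/r_i$ and $\|\Theta\| \le \max_i \|e_i\|/r_i < 1$. So $R \to A'$ is surjective.
\end{proof}

The passage to subdomains follows the usual lines.

\begin{cor} \label{cor:subdomain}
A dagger affinoid subdomain $U \subset Y$ is a finite union of Weierstrass subdomains of rational subdomains of $Y$. If $k$ is non-archimedean, it is a finite union of rational subdomains of $Y$.
\end{cor}
\begin{proof}
By its universal property, $\cM(B_U) \to Y$ is a monomorphism with image $U$. Let $V$ be one of the rational subdomains given by proposition \ref{prop:mono}. Then $U \cap V$ is a subdomain of a Weierstrass subdomain $W \subset V$, and its algebra is a quotient $B_W/J$.

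Some finitely generated ideal $J_0 \subset J$ has the same zero set as $J$. Indeed, for archimedean $k$ the ring $B_W$ is Noetherian \cite[th\'eor\`eme I.9]{FRI}. For non-archimedean $k$, $W$ is also the spectrum of the affinoid completion of $B_W$, which is Noetherian \cite[proposition 2.1.3]{BER}. By the universal property of $U \cap V$, the map $B_W \to B_W/J_0^2$ factors through $B_W/J$. So $J = J_0 = J_0^2$, and $J$ is generated by an idempotent $e$. Truncating a series for $e$ gives $e' \in B_V$ with $|e - e'| < 1/2$ on $W$. Then $U \cap V = W \cap \{|e'| \le 1/2\}$ is a Weierstrass subdomain of $V$.

Let $k$ be non-archimedean, and let $g$ and $\delta_0$ be as in the construction of $V$. An inequality $|t| \le \eta$ on $V$ does not change when $t \in B_V$ is replaced by a close approximation $p/g^N$ with $p \in B$. It therefore defines the intersection of $V$ with the rational subdomain $\{|p| \le \eta|g^N|,\ 1 \le \delta_0^N|g^N|\}$ of $Y$. Finite intersections of rational subdomains are rational, so $U \cap V$ is rational in $Y$.
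\end{proof}

In \cite{BAM}, and again in \cite[theorem 4.18]{BABE}, the second assertion of corollary \ref{cor:subdomain} is stated for every $k$. It is false over $\C$, although theorem \ref{thm:gg} holds there.

\begin{exa}
Let $Y$ be the closed unit disk over $\C$ and $V = \{|z - 1/2| \le 1/4\}$. The principal branch of $z^{1+i}$ belongs to $B_V$, so
\[ U = \{ z \in V : |z^{1+i}| \le 1/2 \} = \{ z \in V : |z| \le \tfrac12 e^{\arg z} \} \]
is a Weierstrass subdomain of $V$, and hence a dagger affinoid subdomain of $Y$. For real $t$ near $0$, the point $\zeta(t) = \frac12 e^{(1+i)t}$ lies on the topological boundary of $U$.

Suppose that $U$ is a finite union of rational subdomains of $Y$. These are defined by finitely many inequalities $|p|^2 - \delta^2|g|^2 \le 0$, whose left sides are real analytic on the open unit disk. Let $F$ be the product of those left sides which are not identically zero. Then $F \ne 0$, and $F(\zeta(t)) = 0$ for $t$ near $0$. By analytic continuation $F(\zeta(t)) = 0$ for all $t \le 0$. But the spiral $\zeta$ meets every diameter of the disk in a sequence of points tending to the origin. So $F$ vanishes on every diameter, which is a contradiction.
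\end{exa}

\end{document}
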